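\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cone}{Cone}
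\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Conifold transitions of Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For pairwise orthogonal spherical objects in a smooth and proper Calabi-Yau category of dimension three, we prove that the quotient by these objects has unobstructed deformations. It has a formal smoothing exactly when their Chern characters satisfy a linear relation with no zero coefficient. The result is a proper Calabi-Yau $A_\infty$-algebra over $\C[[t]]$ with smooth rigid generic fiber, whose Hodge numbers obey Clemens' formula. Applied to the mirror quintic, this gives a candidate mirror of Schoen's rigid quintic, with the predicted Hodge numbers $(0,25)$ and the predicted poles of the Yukawa coupling.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a Calabi-Yau threefold containing disjoint rational curves $C_1,\ldots,C_\delta$ with normal bundle $\cO(-1)^{\oplus 2}$. Contracting them produces nodes, and a classical problem asks when the nodes can be smoothed. By work of Friedman, Kawamata, Ran and Tian \cite{Fr,Kaw92,Ran,Ti}, this is possible exactly when $\sum a_i[C_i]=0$ with every $a_i\neq 0$. If the classes $[C_i]$ span a space of dimension $\rho$, then $h^{1,1}$ drops by $\rho$ and $h^{2,1}$ grows by $\delta-\rho$ \cite{Cl}.

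In symplectic geometry, Smith-Thomas-Yau \cite{STY} showed that the same kind of relation among disjoint Lagrangian three-spheres allows one to replace them by symplectic two-spheres. Morrison \cite{Mo} proposed that mirror symmetry exchanges the two directions of a transition. For toric Gorenstein singularities, Lau \cite{Lau} used the SYZ construction to locate each smoothing at a point of the K\"ahler moduli where the mirror becomes singular.

The two surgeries do not match, however. The mirror of a Lagrangian sphere is a spherical object \cite{ST}, which need not be supported on a curve. The difficulty already appears for the quintic. The degeneration to $\sum x_i^5=5\prod x_i$ has $125$ vanishing spheres, and resolving the nodes gives Schoen's threefold \cite{Sc}, with $(h^{1,1},h^{2,1})=(25,0)$. It is rigid, so it has no K\"ahler mirror. The expected mirrors of the spheres are $125$ line bundles on the mirror quintic, and these single out no subvariety to contract.

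This paper constructs the conifold transition along \emph{arbitrary orthogonal spherical objects}. Throughout, a Calabi-Yau category is smooth, proper, three-dimensional, connected and has $\HH^1=0$ (Definition \ref{def:CY}).

\begin{thm}[Theorems \ref{thm:unob}, \ref{thm:smooth} and \ref{thm:model}] \label{thm:main}
Let $S_1,\ldots,S_\delta$ be pairwise orthogonal spherical objects in a Calabi-Yau category $\cC$ with Hodge numbers $(h^{1,1},h^{2,1})$. Let $\rho$ be the dimension of the span of their Chern characters.
\begin{enumerate}
\item The deformations of $\cC/\langle S_1,\ldots,S_\delta\rangle$ are unobstructed.
\item This quotient has a formal smoothing if and only if $\sum a_i\ch(S_i)=0$ for some $a_1,\ldots,a_\delta\in\C^\times$.
\item In that case the category $\langle S_1,\ldots,S_\delta\rangle^\perp$ deforms to a proper Calabi-Yau $A_\infty$-algebra over $\C[[t]]$ with smooth rigid generic fiber. The Hodge numbers of that fiber are
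$$(h^{1,1}-\rho,\ h^{2,1}+\delta-\rho).$$
\end{enumerate}
\end{thm}

The key step is to find the nodes when there is no variety. We show that each spherical object determines a localization of $\cC$ onto modules over $\C[u]$, with $\deg u=-2$. This localization acts as a neighborhood of the exceptional curve, and $\C[u^{\pm1}]$ acts as the singularity category of the node. The category $\cC$ is glued from these pieces and the quotient. Hochschild cohomology then satisfies a Mayer-Vietoris sequence and a Lefschetz duality, which replace the topology used in the classical proofs.

The main application is to the conifold point of the quintic.

\begin{thm}[Theorems \ref{thm:yukawa} and \ref{thm:quintic}]
The $125$ tautological line bundles on the mirror quintic satisfy the hypotheses of Theorem \ref{thm:main}(3), and the transition has Hodge numbers $(0,25)$. The polar part of its Yukawa coupling agrees with that of the multiple cover contribution of the $125$ exceptional curves in Schoen's threefold.
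\end{thm}

In Section \ref{sec:ex} we also obtain a transition from every Calabi-Yau threefold with finite non-trivial fundamental group, and a transition whose even Hochschild homology vanishes.

Two limits of these results should be stated. First, the smoothings are formal, and their generic fibers are rigid analytic rather than algebraic. One cannot expect more in general, since classical smoothings need not be algebraic (compare \cite{ToV}). We do not know whether the example $(0,25)$ can be algebraized. Second, we compare that example with Schoen's threefold only through the invariants named above. We do not prove homological mirror symmetry for the pair.

Several earlier works are close to this one. Kuznetsov-Shinder \cite{KS} studied quotients by spherical objects as models of nodes, for varieties with a given smoothing. For a flopping curve, $\C[u]$ is the derived contraction algebra of \cite{Bo,HK}. Unobstructedness for smooth \emph{and proper} Calabi-Yau categories is due to Katzarkov-Kontsevich-Pantev and Iwanari \cite{KKP,Iw}. Our quotient is not proper, but we use the same principle that obstructions vanish in periodic cyclic homology, which also appears in \cite{TV}. Our method of removing curvature is that of Lowen-Van den Bergh \cite{LV15}. In physics, the change of Hodge numbers is explained by Greene-Morrison-Strominger \cite{GMS}, and light branes labeled by representations of a fundamental group were studied by Gopakumar-Vafa \cite{GV}. Mirrors of certain rigid threefolds, such as the $Z$-manifold, arise from Landau-Ginzburg orbifolds \cite{CDP,SS}, by a construction that involves no transition.

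\section{Contraction of spherical objects} \label{sec:contr}

All categories are dg categories over $\C$, and all functors are derived. For a dg algebra $B$ and $\cX=\Perf(B)$, we write $D(\cX)$ for the derived category of all $B$-modules. Bimodules are identified with sum-preserving endofunctors of $D(\cX)$, so that $\HH^*(\cX)=\Ext^*(\id,\id)$.

\begin{defn} \label{def:CY}
A Calabi-Yau category is a category $\cC=\Perf(B)$, where $B$ is smooth and proper, $B^\vee\cong B[3]$ as bimodules, $\HH^0(\cC)=\C$, and $\HH^n(\cC)=0$ for $n<0$ and for $n=1$. Its Hodge numbers are defined by
$$\dim\HH^2(\cC)=h^{2,1},\qquad \dim\HH^3(\cC)=2h^{1,1}+2.$$
\end{defn}

If $Y$ is a smooth projective threefold with trivial canonical bundle and $H^1(\cO_Y)=0$, then $D^b(Y)$ is an example, with the usual Hodge numbers.

The inverse dualizing bimodule of $B$ is $B[-3]$. Hence there is a class $\Omega\in\HH_3(\cC)$ whose cap product gives isomorphisms
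\begin{equation} \label{eq:cap}
\HH^n(\cC,M)\cong \HH_{3-n}(\cC,M),
\end{equation}
natural in the bimodule $M$ on the level of complexes. The Serre functor on perfect bimodules is $[6]$, so the cup product
\begin{equation} \label{eq:frob}
\HH^n(\cC)\times\HH^{6-n}(\cC)\to\HH^6(\cC)\cong\C
\end{equation}
is a perfect pairing.

Fix a \emph{spherical collection}, that is, objects $S_1,\ldots,S_\delta\in\cC$ with $\Ext^*(S_i,S_i)=\C\oplus\C[-3]$ and $\Ext^*(S_i,S_j)=0$ for $i\neq j$. Put $S=\bigoplus S_i$, and let $\cS$ be the thick subcategory generated by $S$. Define
$$\cD=\cC/\cS,\qquad \cP=\{N\in\cC:\RHom(S,N)=0\},$$
where the quotient is idempotent completed. These play the roles of coherent and of perfect complexes on the nodal variety. As a quotient of a smooth category, $\cD$ is smooth. Finally, put
$$\Rel=\Big\{a\in\C^\delta:\sum a_i\ch(S_i)=0\text{ in }\HH_0(\cC)\Big\},\qquad \rho=\delta-\dim\Rel .$$

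For the local model, let $Q_i=\C[u_i]$ and $T_i=\C[u_i^{\pm1}]$, with $\deg u_i=-2$. Write $Q=\prod Q_i$, $T=\prod T_i$ and $u=(u_i)$. Denote the categories of perfect modules by $\cQ_i,\cT_i,\cQ,\cT$.

The Ext algebra of the simple $Q_i$-module is $\C[\epsilon]/\epsilon^2$ with $\deg\epsilon=3$, which admits no higher products for degree reasons. So there is an equivalence $j$ from the category of $Q$-modules with finite-dimensional cohomology onto $\cS$, with $j(Q/u)=S$.

\begin{prop} \label{prop:local}
The functor $j$ extends to a fully faithful, sum-preserving functor $\iota:D(\cQ)\to D(\cC)$. It has a left adjoint $\phi$, which maps $\cC$ to $\cQ$. The cohomology of $\iota(Q)$ is bounded above and finite-dimensional in each degree.
\end{prop}

\begin{proof}
Consider the $Q$-$B$-bimodule $M=\holim_n j(Q/u^n)$. The successive fibers of this tower are the objects $S[2n]$. So the cohomology of $M$ is bounded above and finite-dimensional in each degree. Put $\iota=-\otimes_QM$. A $Q$-module $N$ with finite-dimensional cohomology is perfect, and therefore
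$$\iota(N)=\holim_n\ j\big(\Cone(u^n:N[2n]\to N)\big)=j(N).$$
In particular $M/u=S$ is finite-dimensional. Since $M$ is bounded above, it is perfect over $Q$. Thus $\iota$ has the left adjoint $\phi=-\otimes_BM^*$, where $M^*=\RHom_Q(M,Q)$, and $\phi$ preserves perfect modules.

It remains to show that the counit $\phi\iota\to\id$ is invertible. Applying $\RHom_Q(-,Q/u)$ to the counit $\phi(S)\to Q/u$ gives the isomorphism $\Ext_Q^*(Q/u,Q/u)\to\Ext^*(S,S)$. The cone of this counit is perfect over $Q$, so it vanishes.

Now let $Z$ be the cone of the counit $M\otimes_BM^*\to Q$. We have just shown that $u$ acts invertibly on $Z$ from the left. Since $B$ is smooth, the complex $M\otimes_BM^*$ is obtained from $M\otimes_\C M^*$ by finitely many shifts, cones and retracts. So $Z$ is bounded above. A periodic complex which is bounded above is zero.
\end{proof}

We regard $D(\cQ)$ as a full subcategory of $D(\cC)$. The same applies to
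$$D(\cD)=\{N:\RHom(S,N)=0\},\qquad D(\cT)=D(\cQ)\cap D(\cD).$$
Let $L_\cQ$, $L_\cD$ and $L_\cT$ be the reflections onto these subcategories. They preserve sums, so they are $B$-bimodules.

\begin{lemma} \label{lem:square}
The square of bimodules
\begin{equation} \label{eq:square}
\begin{matrix}\id&\longrightarrow&L_\cQ\\ \downarrow&&\downarrow\\ L_\cD&\longrightarrow&L_\cT\end{matrix}
\end{equation}
is homotopy cartesian.
\end{lemma}

\begin{proof}
The fiber of $N\to L_\cD N$ lies in the localizing subcategory generated by $S$, hence in $D(\cQ)$. So $L_\cD$ preserves $D(\cQ)$, and $L_\cT=L_\cD L_\cQ$. Let $I$ be the fiber of $\id\to L_\cQ$. For every $N$ we have $\RHom(IN,S)=0$, because $S\in D(\cQ)$. Serre duality gives $\RHom(S,IN)=0$. Thus $I=L_\cD I$ is also the fiber of $L_\cD\to L_\cT$.
\end{proof}

\section{Hochschild cohomology and unobstructedness} \label{sec:HH}

We need strictly compatible Hochschild complexes. Choose a small full dg subcategory $\mathfrak u\subset D(\cC)$ which contains $B$ and its images under the reflections attached to all subcollections of $S_1,\ldots,S_\delta$. For each of the resulting categories $\cX$, let $C(\cX)$ be the Hochschild cochain complex of $\mathfrak u\cap D(\cX)$.

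This complex computes $\HH^*(\cX)$. Indeed, restriction of Hochschild cochains from a small full subcategory of a derived category to a compact generator contained in it is a quasi-isomorphism \cite{Ke03,LV05}. An inclusion $D(\cX')\subset D(\cX)$ gives a surjection $C(\cX)\to C(\cX')$. It preserves the differential, the cup product and the braces, hence also the Gerstenhaber bracket.

By adjunction $C(\cX)\simeq\RHom(\id,L_\cX)$, compatibly with restriction. Likewise $\HH_*(\cC,L_\cX)=\HH_*(\cX)$. So \eqref{eq:cap} shows that cap product with the image of $\Omega$ gives
\begin{equation} \label{eq:capX}
\HH^n(\cX)\cong\HH_{3-n}(\cX).
\end{equation}

For the local pieces, the Hochschild-Kostant-Rosenberg theorem gives
$$\HH^*(\cQ_i)=\C[u_i]\otimes\Lambda(\theta_i),\qquad \HH^*(\cT_i)=\C[u_i^{\pm1}]\otimes\Lambda(\theta_i),$$
where $\theta_i=\partial/\partial u_i$ has degree $3$. By \eqref{eq:capX}, the image of $\Omega$ in $\HH_3(\cQ_i)=\C\,du_i$ is non-zero. \emph{We rescale $u_i$ so that this image equals $du_i$.} Put
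$$W^*=\HH^*(\cT)/\HH^*(\cQ).$$
Then $W^n\cong\C^\delta$ for $n=2$ and for $n\geq4$, and $W^n=0$ otherwise. The classes $u_i^{-1}$ form a basis of $W^2$, and the classes $u_i^{-1}\theta_i$ form a basis of $W^5$.

We will also use the normalized Hochschild chain complex of $\C[\epsilon]/\epsilon^2$. Its differential is zero. It has a basis $1[\epsilon^{\otimes m}]$, $\epsilon[\epsilon^{\otimes m}]$ for $m\ge 0$, in homological degrees $-2m$ and $-2m-3$. Connes' operator sends $\epsilon[\epsilon^{\otimes (m-1)}]$ to $\pm m\cdot 1[\epsilon^{\otimes m}]$. Consequently both $\HH_0(\cS)$ and $\HP_0(\cS)$ have the basis $\ch(S_i)$, while $\HH_{-3}(\cS)$ has a basis of generators $\epsilon_i\in\Ext^3(S_i,S_i)$.

\begin{lemma} \label{lem:MV}
There is an exact sequence
$$\cdots\to\HH^n(\cC)\to\HH^n(\cD)\to W^n\xrightarrow{\ \beta\ }\HH^{n+1}(\cC)\to\cdots.$$
Under \eqref{eq:cap} we have $\beta(u_i^{-1})=c\,\ch(S_i)$, with $c\neq0$ independent of $i$. The class $\omega=\beta(u_i^{-1}\theta_i)\in\HH^6(\cC)$ is non-zero and independent of $i$.
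\end{lemma}

\begin{proof}
By Lemma \ref{lem:square}, the maps $C(\cC)\to C(\cD)$ and $C(\cQ)\to C(\cT)$ have the same fiber. This gives the sequence.

Keller's localization theorem \cite{Ke99} states that a subcategory, a category and their quotient give an exact triangle of mixed complexes. Together with \eqref{eq:capX}, it identifies $W^n$ with $\HH_{2-n}(\cS)$, and $\beta$ with the map induced by $\cS\subset\cC$. On the $i$-th factor this identification depends only on the pair $(Q_i,du_i)$. The claim about $\beta(u_i^{-1})$ follows.

Similarly, $\beta(u_i^{-1}\theta_i)$ is a non-zero multiple of the image of $\epsilon_i$ in $\HH_{-3}(\cC)$. This image is non-zero, because the Serre trace on $\Ext^3(S_i,S_i)$ factors through $\HH_{-3}(\cC)$.

To compare different $i$, use the Mukai pairing, which is induced by $\RHom$ and is non-degenerate \cite{Sh}. Pairing with $\Omega$ is an isomorphism $\HH_{-3}(\cC)\to\C$. We have $\RHom_\cC(-,j(-))=\RHom_Q(\phi(-),-)$. So the pairing of $\Omega$ with a class from the $i$-th factor of $\cS$ equals the pairing of $du_i$ with that class, computed over $Q_i$. For the class corresponding to $u_i^{-1}\theta_i$, this number does not depend on $i$.
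\end{proof}

For $x\in\HH^2(\cD)$, write $\sum x_iu_i^{-1}$ for its image in $W^2$, and call the $x_i$ its \emph{residues}. They fit into an exact sequence
\begin{equation} \label{eq:res}
0\to\HH^2(\cC)\to\HH^2(\cD)\to\Rel\to0 .
\end{equation}
Lemma \ref{lem:MV} also shows that $\HH^n(\cD)=0$ for $n<0$. For $\delta\ge1$ it gives the following dimensions:
\begin{equation} \label{eq:table}
\begin{array}{c|ccccccc}
n&0&1&2&3&4&5&\geq6\\ \hline
\dim\HH^n(\cD)&1&0&h^{2,1}+\delta-\rho&2h^{1,1}+2-\rho&h^{2,1}+\delta&\delta-1&\delta
\end{array}
\end{equation}

Let $F$ be the kernel of $C(\cD)\to C(\cT)$. It plays the role of cochains with compact support away from the nodes. By Lemma \ref{lem:square} there is a natural map $H^6(F)\to\HH^6(\cC)=\C\,\omega$. Let $\tau:H^6(F)\to\C$ be the coefficient of $\omega$.

\begin{prop}[Lefschetz duality] \label{prop:dual}
The pairing $H^n(F)\times\HH^{6-n}(\cD)\to\C$ given by $\tau(xy)$ is perfect.
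\end{prop}

\begin{proof}
The dg algebra $\mathfrak c=C(\cD)\times_{C(\cT)}C(\cQ)$ is quasi-isomorphic to $C(\cC)$. It contains the ideals $F$ and $J=\ker(C(\cQ)\to C(\cT))$. They satisfy $FJ=0$, $\mathfrak c/F=C(\cQ)$ and $\mathfrak c/J=C(\cD)$. Represent the coefficient of $\omega$ by a chain map $\tau:\mathfrak c\to\C[-6]$. Then $\tau(xy)$ defines a morphism of short exact sequences
$$\begin{matrix}
F&\to&\mathfrak c&\to&C(\cQ)\\
\downarrow&&\downarrow&&\downarrow\\
C(\cD)^\vee[-6]&\to&\mathfrak c^\vee[-6]&\to&J^\vee[-6].
\end{matrix}$$
The middle arrow is a quasi-isomorphism by \eqref{eq:frob}. We have $H^{n+1}(J)=W^n$. By Lemma \ref{lem:MV}, the right arrow comes, up to sign, from the pairing $\HH^n(\cQ)\times W^{5-n}\to\C$ which multiplies and then adds the coefficients of the $u_i^{-1}\theta_i$. This pairs $u_i^m$ with $u_i^{-m-1}\theta_i$ and $u_i^m\theta_i$ with $u_i^{-m-1}$, so it is perfect. Hence the left arrow is a quasi-isomorphism.
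\end{proof}

A \emph{deformation} of $\cX$ over a complete local $\C$-algebra is a Maurer-Cartan element $\mu$ of the dg Lie algebra $C(\cX)[1]$, with coefficients in the maximal ideal, taken up to gauge equivalence. Equivalently, it is a curved $A_\infty$-deformation $\cX_\mu$ of the endomorphism algebra of a generator, which may be taken strictly unital. We write $\HH^*(\cX_\mu)$ for the cohomology of the twisted differential $d_\mu=d+[\mu,-]$.

\begin{lemma} \label{lem:inj}
Let $\mu$ be a deformation of $\cD$ over $R_n=\C[t]/t^{n+1}$. Then multiplication by $t^n$ gives an injection $\HH^3(\cD)\to\HH^3(\cD_\mu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:capX} and Lemma \ref{lem:MV}, $\HH_m(\cD)=0$ for all even $m\geq2$. Filtering by powers of $t$ gives the same vanishing for $\cD_\mu$. This has two consequences.

First, $\Omega$ lifts to $\HH_3(\cD_\mu)$. Cap product with a lift is a quasi-isomorphism, because it is one modulo $t$. So it suffices to show that $t^n:\HH_0(\cD)\to\HH_0(\cD_\mu)$ is injective. Second, the negative cyclic homology group $\HC^-_2(\cD_\mu)$ vanishes, and so $\HC_0^-(\cD_\mu)\to\HH_0(\cD_\mu)$ is injective.

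We use two general theorems. The Hodge-to-de Rham spectral sequence of a smooth and proper dg algebra in characteristic zero degenerates \cite{Kal}. The only even Hochschild homology of $\cC$ is in degree zero, so this gives
$$\HH_0(\cC)\cong\HC_0^-(\cC)\cong\HP_0(\cC).$$
Also, the periodic cyclic complex of a curved deformation over an Artin ring in characteristic zero is a trivial deformation of the original complex (\cite{Ge,Ts}; in this generality, \cite[Proposition 4.1]{Iw}). Hence $t^n:\HP_0(\cD)\to\HP_0(\cD_\mu)$ is injective.

Since $W^3=0$, every class $x\in\HH_0(\cD)$ comes from some $\tilde x\in\HC_0^-(\cC)$. Suppose that $t^nx=0$ in $\HH_0(\cD_\mu)$. Then $t^n\tilde x$ vanishes in $\HC_0^-(\cD_\mu)$, hence in $\HP_0(\cD_\mu)$. Therefore $\tilde x$ vanishes in $\HP_0(\cD)$. By the localization sequence, its class in $\HP_0(\cC)$ comes from $\HP_0(\cS)$. So $\tilde x$ is a linear combination of the $\ch(S_i)$, and $x=0$.
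\end{proof}

\begin{thm} \label{thm:unob}
The deformations of $\cD$ are unobstructed. Their versal base is smooth of dimension $h^{2,1}+\delta-\rho$. The case $\delta=0$ is allowed.
\end{thm}

\begin{proof}
Over $\C$ it suffices to lift every deformation from $R_n$ to $R_{n+1}$ \cite{FM}. Regard $\mu$ as a polynomial in $t$, and write
$$d\mu+\tfrac12[\mu,\mu]=t^{n+1}o\pmod{t^{n+2}}.$$
The obstruction is the class $[o]\in\HH^3(\cD)$. Differentiating gives $d_\mu(\partial_t\mu)=(n+1)t^no$ modulo $t^{n+1}$. So $[o]=0$ by Lemma \ref{lem:inj}. The dimension follows from \eqref{eq:res}.
\end{proof}

\section{Smoothings of nodal categories} \label{sec:smooth}

From now on $\delta\ge1$, $R=\C[[t]]$ and $K=\C((t))$. All cochain complexes over $R$ are $t$-adically complete and torsion-free. A map between them is therefore a quasi-isomorphism as soon as it is one modulo $t$. We will use twice the standard fact that a morphism of deformation functors is smooth, and so surjective over $R$, if its source is unobstructed and it is surjective on tangent spaces.

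A deformation $\mu$ of $\cD$ over $R$ restricts to a deformation of each $\cT_i$. The group $\HH^2(\cT_i)$ is spanned by the central element $u_i^{-1}$. By the fact just recalled, the restriction is equivalent to $T_i[[t]]$ with its original product and with curvature $a_i(t)u_i^{-1}$, for some $a_i\in tR$. This is the analogue of the local equation $xy-zw=a_i(t)$.

The Hochschild cohomology of this curved algebra is computed by the subcomplex of elements and derivations,
\begin{equation} \label{eq:localcx}
R[u_i^{\pm1}]\otimes\Lambda(\theta_i),\qquad d\theta_i=\pm a_iu_i^{-2},
\end{equation}
since the inclusion is a quasi-isomorphism modulo $t$. If $a_i\neq0$, the cohomology is $R/a_i$ in every even degree and zero in odd degrees. If $a_i=0$, it is $R$ in every degree.

Let $\kappa\in\HH^2(\cD)$ be the first-order term of $\mu$. Its residues are $\kappa_i=a_i'(0)$.

\begin{defn}
The deformation $\mu$ is a smoothing if all $a_i\neq0$, and a transverse smoothing if all $\kappa_i\neq0$. The Hochschild cohomology of its generic fiber is
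$$H^*_\mu=\HH^*(\cD_\mu)\otimes_RK.$$
The Hodge numbers of the generic fiber are defined from $H^2_\mu$ and $H^3_\mu$ as in Definition \ref{def:CY}.
\end{defn}

\begin{thm} \label{thm:smooth}
A deformation $\mu$ is a smoothing if and only if $H^*_\mu$ is finite-dimensional. The following are equivalent:
\begin{enumerate}
\item $\Rel$ contains a vector with no zero entry;
\item $\cD$ has a transverse smoothing;
\item $\cD$ has a smoothing.
\end{enumerate}
For any smoothing, $H^*_\mu$ is a graded Frobenius algebra with trace in degree six. It has $H^0_\mu=K$, $H^{<0}_\mu=H^1_\mu=0$, and Hodge numbers $(h^{1,1}-\rho,\ h^{2,1}+\delta-\rho)$.
\end{thm}

\begin{proof}
Let $F_\mu$ be the ideal $F[[t]]$ with the twisted differential. Proposition \ref{prop:dual} gives $H^n(F)=0$ for $n=5$ and for $n\geq7$. Hence
\begin{equation} \label{eq:high}
\HH^n(\cD_\mu)\cong\HH^n(\cT_\mu)\qquad\text{for } n\geq7.
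\end{equation}
If some $a_i=0$, then \eqref{eq:localcx} shows that $H^n_\mu\neq0$ for all $n\geq7$.

\emph{Duality.} Suppose that $\mu$ is a smoothing. Since $H^5(F)=0$, the functional $\tau$ extends to a chain map $\tau_\mu:F_\mu\to R[-6]$. The pairing $\tau_\mu(xy)$ maps $F_\mu$ to the shifted $R$-dual of $C(\cD)[[t]]$. This map is a quasi-isomorphism, by Proposition \ref{prop:dual}. Moreover $\HH^*(\cT_\mu)$ is torsion, so $H^*(F_\mu)\otimes K\cong H^*_\mu$. Thus $\tau_\mu$ defines a trace on $H^6_\mu$, and the pairing $H^n_\mu\times H^{6-n}_\mu\to K$ is perfect. In particular $H^*_\mu$ is finite-dimensional.

\emph{Hodge numbers.} By homological perturbation, $\HH^*(\cD_\mu)$ is computed by a complex with terms $\HH^n(\cD)\otimes R$ whose differentials $d_n$ are divisible by $t$. We have $d_0=d_1=0$ because $\HH^1(\cD)=0$. We also have $d_2=0$, since otherwise its leading term would contradict Lemma \ref{lem:inj}. So in degrees $0,1,2$, the space $H_\mu^*$ has dimensions $1$, $0$, $h^{2,1}+\delta-\rho$. By duality it has the same dimensions in degrees $6,5,4$.

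By \eqref{eq:high}, $\HH^7(\cD_\mu)=0$. So the image of $d_6$ equals $\ker d_7$, which is a direct summand. As $d_6$ is divisible by $t$, it follows that $d_6=0$. We may therefore take Euler characteristics in degrees at most six. Using \eqref{eq:table}, we get
$$2+2(h^{2,1}+\delta-\rho)-\dim H^3_\mu=2h^{2,1}+2\delta-2h^{1,1}.$$
Hence $\dim H^3_\mu=2(h^{1,1}-\rho)+2$.

\emph{The criterion.} The implication (1)$\Rightarrow$(2) follows from \eqref{eq:res} and Theorem \ref{thm:unob}, and (2)$\Rightarrow$(3) is clear. Suppose that (1) fails. Then some coordinate, say the $i$-th, vanishes identically on $\Rel$.

Let $\cD'$ be the quotient of $\cC$ by the objects $S_l$ with $l\neq i$. By \eqref{eq:res}, $\HH^2(\cD')\to\HH^2(\cD)$ is an isomorphism. Since $\cD'$ is unobstructed, every deformation of $\cD$ comes from a deformation of $\cD'$. Now $D(\cT_i)\subset D(\cQ_i)\subset D(\cD')$, so the induced deformation of $\cT_i$ comes from one of $\cQ_i$. It is trivial because $\HH^2(\cQ_i)=0$. Thus $a_i=0$ for every deformation, and (3) fails.
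\end{proof}

The deformation $\cD_\mu$ is curved and is not proper. We now replace it by an uncurved proper algebra, and show that its generic fiber is smooth in the following sense.

\begin{defn}
An $A_\infty$-algebra $A$ over $R$ is proper if it is free of finite rank as an $R$-module. It has smooth rigid generic fiber if, for some $m$, the endomorphism $t^m\cdot\id$ of the diagonal bimodule factors through a bimodule whose derived reduction modulo $t$ is perfect.
\end{defn}

The model for this definition is a flat proper formal scheme over $R$. There the condition says that a power of $t$ on the structure sheaf of the diagonal factors through a perfect complex. The diagonal of the rigid analytic generic fiber is then perfect, which means that this fiber is smooth.

\begin{thm} \label{thm:model}
Let $\mu$ be a transverse smoothing. There is a proper, uncurved $A_\infty$-algebra $A$ over $R$ with smooth rigid generic fiber such that
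$$\Perf(A/t)\simeq\cP,\qquad \mathrm{Hom}_R(A,R)\simeq A[3],\qquad \HH^*(A/R)\cong\HH^*(\cD_\mu).$$
The second isomorphism is one of bimodules, and the third is one of graded rings.
\end{thm}

\begin{proof}
Regard $\kappa$ as a natural transformation $\id\to\id[2]$ on $D(\cD)$. It is invertible on $D(\cT)$, because all its residues are non-zero. Let $G=L_\cD B$, a generator of $\cD$, and put $E=\Cone(\kappa_G)$.

\emph{Step 1: $E$ generates $\cP$.} We view all objects as $B$-modules. By Lemma \ref{lem:square}, the fiber of $B\to G$ is the fiber of $L_\cQ B\to L_\cT B$. It therefore lies in the thick subcategory generated by $\iota(T/Q)$. This module is a colimit of iterated extensions of the $S[-2n]$ with $n\geq1$. So $G$ and $E$ are bounded below.

On the other hand, there is a triangle $IB\to G\to L_\cT B$, and $\kappa$ is invertible on its last term. So $E=\Cone(\kappa_{IB})$. By Proposition \ref{prop:local}, $IB$ is bounded above and finite-dimensional in each degree. Therefore $E$ has finite-dimensional total cohomology. Since $B$ is smooth, $E$ lies in $\cC\cap D(\cD)=\cP$.

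Conversely, any $N\in\cP$ is compact in $D(\cD)$, and $\kappa_N$ is nilpotent because $\cC$ is proper. So for large $m$, a shift of $N$ is a summand of $\Cone(\kappa_N^m)$. This cone lies in the thick subcategory generated by $E$.

\emph{Step 2: $\HH^*(\cD)\to\HH^*(\cP)$ is an isomorphism.} Let $\Pi$ be the fiber of $\id\to\id[\kappa^{-1}]$. It is the projection of $D(\cD)$ onto the localizing subcategory generated by $E$, which is $D(\cP)$. Restriction is the map $\RHom(\id,\id)\to\RHom(\Pi,\id)$. Its fiber is
$$\RHom(\id[\kappa^{-1}],\id)=\holim_n\ C(\cD)[-2n].$$
This vanishes, because $\HH^*(\cD)$ is bounded below.

\emph{Step 3: the cone of $\kappa$ on the diagonal of $\cP$ is a perfect bimodule.} The $\cD$-bimodule $Z=\Cone(\kappa:\id\to\id[2])$ is perfect, since $\cD$ is smooth. Its composite with $\id[\kappa^{-1}]$ on either side is zero, so $Z=\Pi Z\Pi$. Thus $Z$ is induced from the corresponding $\cP$-bimodule. Induction of bimodules along $\cP\subset\cD$ is fully faithful and preserves sums, so it reflects compactness.

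\emph{Step 4: construction of $A$.} Let $m_0$ be the curvature of $G$ in $\cD_\mu$. Following Lowen-Van den Bergh \cite[Section 2]{LV15}, equip $G\oplus G[-1]$ with the connection whose two off-diagonal entries are $t$ and $\pm m_0/t$. The resulting twisted object $E_\mu$ has zero curvature, and it reduces to a shift of $E$ modulo $t$.

Consider the curved category with the two objects $G$ and $E_\mu$. Restriction of its Hochschild cochains to either object is a quasi-isomorphism modulo $t$, by Morita invariance and Step 2. So the endomorphism algebra of $E_\mu$ has Hochschild cohomology $\HH^*(\cD_\mu)$. Homological perturbation transfers its $A_\infty$-structure to the finite free module $A=\Ext^*(E,E)\otimes R$. By Step 1, $\Perf(A/t)\simeq\cP$.

\emph{Step 5: smoothness.} The class $\tilde\kappa=[\partial_t\mu]\in\HH^2(A/R)$ reduces to $\kappa$. By \eqref{eq:localcx} and \eqref{eq:high}, $\HH^8(A/R)=(R/t)^\delta$, and so $t\tilde\kappa^4=0$. Hence $t\cdot\id$ factors through the fiber of $\tilde\kappa^4:A\to A[8]$. The reduction of this fiber modulo $t$ is perfect by Step 3.

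\emph{Step 6: the Calabi-Yau property.} As a full subcategory of $\cC$, the category $\cP$ inherits a bimodule isomorphism $\cP[3]\simeq\cP^\vee$. The obstructions to lifting it to a bimodule map $A[3]\to\mathrm{Hom}_R(A,R)$ lie in $\HH^1(\cP)$, which is zero. Any lift is a quasi-isomorphism, by Nakayama's lemma.
\end{proof}

We call the passage from $\cC$ to $A$ the \emph{conifold transition} along $S_1,\ldots,S_\delta$.

\begin{remark}
The generic fiber is formed by inverting $t$ after completing, as in the definition of $H^*_\mu$. It should not be confused with $A\otimes_RK$, which is acyclic for the generator used above. The same happens for a formal scheme, when one uses a generator of its torsion sheaves.
\end{remark}

\section{Conifold transitions and mirror symmetry} \label{sec:mirror}

Suppose that $X^+$ is a Calabi-Yau small resolution of a nodal threefold. For $x\in H^2(X^+,\C)$, write $x_i$ for its degree on the $i$-th exceptional curve. The multiple covers of these curves contribute
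$$\sum_i x_iy_iz_i\,\frac{q_i}{1-q_i}$$
to the three-point function of $x,y,z$. Approach the conifold limit along a class $\kappa$, so that $q_i=e^{-\kappa_it}$. The polar part of the contribution is then
\begin{equation} \label{eq:pole}
\frac1t\sum_i\frac{x_iy_iz_i}{\kappa_i}.
\end{equation}
See \cite{LLW} for this expression and its counterpart for periods in a classical transition. The same pole appears in every categorical transition, with residues in place of degrees.

\begin{thm} \label{thm:yukawa}
Let $\mu$ be a transverse smoothing. Let $x,y,z\in\HH^2(\cD_\mu)$, and let $x_i,y_i,z_i$ be the residues of their reductions. Up to a universal sign, the Yukawa coupling $\tau_\mu(xyz)\in K$ has polar part \eqref{eq:pole}.
\end{thm}

\begin{proof}
Represent $xyz$ by a cocycle $c$, with image $\bar c\in C(\cT)[[t]]$. By \eqref{eq:localcx}, there is a cochain $w$ with $d_\mu w=t\bar c$. Its reduction $w_0$ is a cocycle. Comparing coefficients of $t$ gives
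$$[\kappa,w_0]=\sum_i x_iy_iz_i\,u_i^{-3}\qquad\text{in }\HH^6(\cT).$$
Since $[u_i^{-1},u_i^{-1}\theta_i]=\pm u_i^{-3}$, the class of $w_0$ is $\pm\sum(x_iy_iz_i/\kappa_i)\,u_i^{-1}\theta_i$.

Lift $w$ to $\tilde w\in C(\cD)[[t]]$. Then $tc-d_\mu\tilde w$ is a cocycle in $F_\mu$ which represents $t\,xyz$. Up to sign, its reduction represents the image of $w_0$ under the connecting map $\HH^5(\cT)\to H^6(F)$. By Lemma \ref{lem:MV}, $\tau$ takes the value $\pm\sum x_iy_iz_i/\kappa_i$ on this class.
\end{proof}

We turn to the quintic. Let $X_\psi\subset\bP^4$ be the hypersurface $\sum x_i^5=5\psi\prod x_i$. The group
$$\Gamma=\Big\{g\in(\Z/5)^5:\sum g_i=0\Big\}\Big/\langle(1,1,1,1,1)\rangle$$
of order $125$ acts on it diagonally. For $\psi^5\neq1$, the category $\cC=D^b([X_\psi/\Gamma])$ is equivalent to the derived category of the mirror quintic \cite{BKR}. So it is a Calabi-Yau category with Hodge numbers $(101,1)$. For $\psi=1$ the hypersurface has $125$ nodes, which form one $\Gamma$-orbit. Schoen's threefold $X^+$ is a projective small resolution of $X_1$.

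\begin{thm} \label{thm:quintic}
The line bundles $S_\chi=\cO\otimes\chi$, for $\chi\in\Gamma^\vee$, form a spherical collection in $\cC$ which admits a conifold transition. Its Hodge numbers are $(0,25)$.

There is a bijection between the $S_\chi$ and the exceptional curves of $X^+$ which identifies $\Rel$, up to signs of the coordinates, with the image of the degree map $H^2(X^+,\C)\to\C^{125}$. In particular the polar parts \eqref{eq:pole} on the two sides agree.
\end{thm}

\begin{proof}
The group $\Gamma$ acts trivially on $H^*(X_\psi,\cO)=\C\oplus\C[-3]$, so the $S_\chi$ form a spherical collection.

Let $\Gamma^\circ\subset\Gamma$ consist of the classes with five distinct entries. It has $5!/5=24$ elements and is stable under inversion. The hypersurface $X_\psi$ meets every line and contains no coordinate point. So $g$ has a fixed point on $X_\psi$ exactly when $g\notin\Gamma^\circ$.

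The group $\HH_0(\cC)=\HP_0(\cC)$ is the sum over $g\in\Gamma$ of the invariant even cohomology of the fixed locus of $g$ \cite{Ba}. The $g$-component of $\ch(S_\chi)$ is $\chi(g)\cdot1$. Thus $a\in\Rel$ if and only if $\sum a_\chi\chi(g)=0$ for all $g\notin\Gamma^\circ$. It follows that $\Rel$ is spanned by the $24$ functions $\chi\mapsto\chi(g)$ with $g\in\Gamma^\circ$. None of these functions has a zero. Since $\rho=101$, Theorem \ref{thm:smooth} gives the Hodge numbers $(0,25)$.

For the comparison, identify $\Gamma^\vee$ with $\Gamma$ by the perfect pairing $\sum g_ih_i$. Identify the nodes with $\Gamma$ as the orbit of $(1:\cdots:1)$. Flopping a curve changes the sign of the corresponding degree, and this leaves \eqref{eq:pole} unchanged. So we may compute on a $\Gamma$-equivariant small resolution.

By Friedman \cite[Section 4]{Fr}, the homology relations among the exceptional curves form the image of the first-order deformations of $X_1$ in the sum $\C^{125}$ of the local deformation spaces. This identification is $\Gamma$-equivariant. The first-order deformations of $X_1$ are given by quintic polynomials. Hence the relations are spanned by the characters of quintic monomials.

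These characters are exactly the elements outside $\Gamma^\circ$. To see this, consider the five representatives of a class in $\Gamma$ with entries in $\{0,\ldots,4\}$. Their sums are multiples of $5$ with average $10$. All five sums equal $10$ precisely when each residue occurs once, and in that case no monomial of degree five represents the class. Otherwise some sum is $0$ or $5$, and the class is that of a quintic monomial.

The image of the degree map is the annihilator of the relations. It is therefore spanned by the characters in $\Gamma^\circ$, as $\Rel$ is.
\end{proof}

\begin{remark}
In this transition $\dim H^3_\mu=2$, whereas every projective Calabi-Yau threefold has $\dim\HH^3\geq4$. We expect $A$ to describe the Fukaya category of $X^+$, continued to a formal neighborhood of the locus $q_i=1$. This is not proved here.
\end{remark}

\section{Examples} \label{sec:ex}

\subsection{Rational curves}
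Let $C_1,\ldots,C_\delta\subset Y$ be as in the Introduction, with $Y$ projective, and put $S_i=\cO_{C_i}(-1)$. These sheaves have Euler characteristic zero. So $\Rel$ is the space of homology relations among the curves, and Theorem \ref{thm:smooth} has the form of Friedman's criterion and Clemens' formula.

\subsection{Toric Gorenstein singularities}
Spherical collections also underlie the transitions in \cite{Lau}, although these may contract divisors. We first explain this in the non-compact setting, by the standard Cayley trick.

Let $P=P_0+\cdots+P_p$ be a Minkowski decomposition of a lattice polygon into unimodular segments and triangles, defining a smoothing as in \cite{Al}. The total space is the toric variety of the cone over the Cayley polytope of the $P_i$. It carries monomials $t_0,\ldots,t_p$, and the fibers are given by $t_i-t_l=c_i-c_l$. A regular triangulation using the vertices of the Cayley polytope gives a crepant resolution of the total space by a toric orbifold. In each chart, $t_i$ is the product of the coordinates belonging to $P_i$.

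A maximal simplex has $p+3$ vertices, at least one from each $P_i$. If three of them come from one summand, the fibers in that chart are $\C^3$. Otherwise the simplex contains edges $e\subset P_i$ and $e'\subset P_l$, and the fibers are
$$[\{xy-zw=c_i-c_l\}/H],\qquad |H|=|\det(e,e')|.$$
On a toric small resolution of the central fiber, each such chart contributes $|H|$ orthogonal spherical objects $\cO_C(-1)\otimes\chi$. Any projective toric crepant resolution has the same derived category \cite{Kaw05}, and so contains this collection. Its size is the sum of the mixed areas of the pairs $P_i,P_l$. By Bernstein's theorem, this is the number of nodes of the factored SYZ mirror curve of \cite{Lau}, when the factors have general coefficients.

For a compact case, suppose that a projective Calabi-Yau threefold $Y$ contains a del Pezzo surface $V$ of degree six, and that $H^2(Y)\to H^2(V)$ has rank one. The three conic bundles on $V$ give three line bundles, and the two blow-downs to $\bP^2$ give two more. Within each group the differences are acyclic, so the push-forwards to $Y$ form a spherical collection. Their Chern characters agree, since the degrees and the Euler characteristics do. Thus $(\delta,\rho)=(3,1)$ or $(2,1)$, and $h^{2,1}$ grows by $2$ or $1$. These are the dimensions of Altmann's two smoothing components. The two mirror curves in \cite[Section 6.3]{Lau} have three and two nodes respectively.

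\subsection{Free quotients}
Let $Y=\widetilde Y/H$ be a free quotient of a projective Calabi-Yau threefold with $H^1(\cO_{\widetilde Y})=0$ by a non-trivial finite group. By the holomorphic Lefschetz formula, $H$ acts trivially on $H^3(\cO_{\widetilde Y})$. So the flat bundles attached to the irreducible representations of $H$ form a spherical collection.

Their Chern characters are positive multiples of $\ch(\cO_Y)$. Hence $\rho=1$, and there is a relation with no zero coefficient. If $H$ has $\delta$ conjugacy classes, we obtain a transition
$$(h^{1,1},h^{2,1})\longmapsto(h^{1,1}-1,\ h^{2,1}+\delta-1).$$
For the free quotients of the quintic by $\Z/5$ and by $(\Z/5)^2$, this gives $(1,21)\mapsto(0,25)$ and $(1,5)\mapsto(0,29)$.

\subsection{A transition with no even Hochschild homology}
Curves and flat bundles can be contracted together. Let $\sigma$ act on $(\bP^1)^4$ by $(x_i:y_i)\mapsto(x_i:-y_i)$, and let $\widetilde Y$ be defined by a general invariant form of degree $(2,2,2,2)$. Then $\widetilde Y$ is smooth, $\sigma$ acts freely on it, and $Y=\widetilde Y/\sigma$ has Hodge numbers $(4,36)$.

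Write the equation as $ax_1^2+bx_1y_1+cy_1^2$. The forms $a$ and $c$ vary in a base-point-free system on $(\bP^1)^3$. The form $b$ varies in a system whose base locus consists of the eight fixed points. So $a=b=c=0$ consists of $48$ reduced points, none of them fixed. They give $24$ disjoint homologous curves in $Y$ with normal bundle $\cO(-1)^{\oplus2}$. The same holds for each of the four factors, and the four classes are independent.

Two curves in $\widetilde Y$ from different families can meet only inside a fiber of the projection to the remaining two factors. That fiber is a curve of type $(2,2)$. Hence each curve meets at most two members of any other family, and we can choose two curves in $Y$ from each family so that all eight are disjoint.

The eight sheaves $\cO_C(-1)$ and the two flat line bundles form a spherical collection with $\delta=10$ and $\rho=5$. It consists of five pairs with equal Chern characters, so it admits a conifold transition. By Theorem \ref{thm:smooth}, the dimensions of $H^0_\mu,\ldots,H^6_\mu$ are
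$$1,\ 0,\ 41,\ 0,\ 41,\ 0,\ 1.$$
Under the correspondence $\HH^n\leftrightarrow\HH_{3-n}$, this says that the even Hochschild homology vanishes. A transition along curves alone cannot achieve this, since the classes of the structure sheaf and of a point survive it. These are the numbers expected for the mirror of a symplectic six-manifold with $b_2=41$ and $b_3=0$.

\begin{thebibliography}{99}

\bibitem{Al} K. Altmann, \emph{The versal deformation of an isolated toric Gorenstein singularity}, Invent. Math. 128 (1997).

\bibitem{Ba} V. Baranovsky, \emph{Orbifold cohomology as periodic cyclic homology}, Internat. J. Math. 14 (2003).

\bibitem{Bo} M. Booth, \emph{Singularity categories via the derived quotient}, Adv. Math. 381 (2021).

\bibitem{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem{CDP} P. Candelas, E. Derrick and L. Parkes, \emph{Generalized Calabi-Yau manifolds and the mirror of a rigid manifold}, Nuclear Phys. B 407 (1993).

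\bibitem{Cl} C. H. Clemens, \emph{Double solids}, Adv. Math. 47 (1983).

\bibitem{FM} B. Fantechi and M. Manetti, \emph{Obstruction calculus for functors of Artin rings, I}, J. Algebra 202 (1998).

\bibitem{Fr} R. Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. 274 (1986).

\bibitem{Ge} E. Getzler, \emph{Cartan homotopy formulas and the Gauss-Manin connection in cyclic homology}, Israel Math. Conf. Proc. 7 (1993).

\bibitem{GV} R. Gopakumar and C. Vafa, \emph{Branes and fundamental groups}, Adv. Theor. Math. Phys. 2 (1998).

\bibitem{GMS} B. Greene, D. Morrison and A. Strominger, \emph{Black hole condensation and the unification of string vacua}, Nuclear Phys. B 451 (1995).

\bibitem{HK} Z. Hua and B. Keller, \emph{Cluster categories and rational curves}, Geom. Topol. 28 (2024).

\bibitem{Iw} I. Iwanari, \emph{Period mappings for noncommutative algebras}, arXiv:1604.08283.

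\bibitem{Kal} D. Kaledin, \emph{Spectral sequences for cyclic homology}, in Algebra, geometry, and physics in the 21st century, Birkh\"auser, 2017.

\bibitem{KKP} L. Katzarkov, M. Kontsevich and T. Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78 (2008).

\bibitem{Kaw92} Y. Kawamata, \emph{Unobstructed deformations: a remark on a paper of Z. Ran}, J. Algebraic Geom. 1 (1992).

\bibitem{Kaw05} Y. Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo 12 (2005).

\bibitem{Ke99} B. Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra 136 (1999).

\bibitem{Ke03} B. Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.

\bibitem{KS} A. Kuznetsov and E. Shinder, \emph{Categorical absorptions of singularities and degenerations}, arXiv:2207.06477.

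\bibitem{Lau} S.-C. Lau, \emph{Open Gromov-Witten invariants and SYZ under local conifold transitions}, arXiv:1305.5279.

\bibitem{LLW} Y.-P. Lee, H.-W. Lin and C.-L. Wang, \emph{Towards $A+B$ theory in conifold transitions for Calabi-Yau threefolds}, J. Differential Geom. 110 (2018).

\bibitem{LV05} W. Lowen and M. Van den Bergh, \emph{Hochschild cohomology of abelian categories and ringed spaces}, Adv. Math. 198 (2005).

\bibitem{LV15} W. Lowen and M. Van den Bergh, \emph{The curvature problem for formal and infinitesimal deformations}, arXiv:1505.03698.

\bibitem{Mo} D. Morrison, \emph{Through the looking glass}, in Mirror symmetry III, Amer. Math. Soc., 1999.

\bibitem{Ran} Z. Ran, \emph{Deformations of Calabi-Yau Kleinfolds}, in Essays on mirror manifolds, Int. Press, 1992.

\bibitem{Sc} C. Schoen, \emph{On the geometry of a special determinantal hypersurface associated to the Mumford-Horrocks vector bundle}, J. Reine Angew. Math. 364 (1986).

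\bibitem{ST} P. Seidel and R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

\bibitem{SS} N. Sheridan and I. Smith, \emph{Homological mirror symmetry for generalized Greene-Plesser mirrors}, Invent. Math. 224 (2021).

\bibitem{Sh} D. Shklyarov, \emph{Hirzebruch-Riemann-Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. 106 (2013).

\bibitem{STY} I. Smith, R. Thomas and S.-T. Yau, \emph{Symplectic conifold transitions}, J. Differential Geom. 62 (2002).

\bibitem{TV} L. de Thanhoffer de V\"olcsey and M. Van den Bergh, \emph{Calabi-Yau deformations and negative cyclic homology}, arXiv:1201.1520.

\bibitem{Ti} G. Tian, \emph{Smoothing $3$-folds with trivial canonical bundle and ordinary double points}, in Essays on mirror manifolds, Int. Press, 1992.

\bibitem{ToV} B. To\"en and M. Vaqui\'e, \emph{Alg\'ebrisation des vari\'et\'es analytiques complexes et cat\'egories d\'eriv\'ees}, Math. Ann. 342 (2008).

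\bibitem{Ts} B. Tsygan, \emph{On the Gauss-Manin connection in cyclic homology}, arXiv:math/0701367.

\end{thebibliography}

\end{document}
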